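\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[mathscr]{euscript}
\usepackage{enumitem}
\usepackage[margin=1.4in]{geometry}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\Ran}{\on{Ran}}
\newcommand{\Spec}{\on{Spec}}
\newcommand{\Flat}{\on{Flat}}
\newcommand{\Pic}{\mathbf{Pic}}
\newcommand{\fset}{\mathrm{fSet}}
\newcommand{\Sur}{\mathrm{Sur}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\dr}{\mathrm{dR}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mc}{\mathscr}
\newcommand{\oh}{\mathscr{O}}
\newcommand{\mf}{\mathfrak}
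\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\sra}{\twoheadrightarrow}
\DeclareMathOperator*{\colim}{colim}

\title{Cross-effects and sheaves on the Ran space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth variety over a field $k$. Two theorems of J.~Tao assert that flat quasicoherent sheaves on $\Ran(X)$ carry a unique $\mc{D}$-module structure, and that, when $X_{\ol{k}}$ has a smooth connected compactification, all line bundles on $S \times \Ran(X)$ come from $S$ for every locally Noetherian $S$. We give short proofs based on one alternating sum. The first theorem is proved in full. The second is proved when $\on{char} k = 0$, when $S$ is reduced, and when $\Gamma(X, \oh) = k$. Some restriction is necessary: whenever $\on{char} k > 0$ and $\Gamma(X, \oh) \neq k$, we construct a counterexample over the dual numbers.
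\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\setlength{\parskip}{0.15cm}

\section{Introduction}

\subsection{The Ran space}

For a scheme $X$ over a field $k$, a $T$-point of $\Ran(X)$ is a nonempty finite subset of $X(T)$. A sheaf on $\Ran(X)$ amounts to sheaves on all the powers $X^I$, compatible under permutations and under restriction to diagonals. The factorization algebras of Beilinson and Drinfeld \cite[3.4]{bd} are sheaves of this kind with additional structure.

Tao \cite{tao} discovered that the compatibilities alone make such a sheaf very rigid. The purpose of this paper is to give a short route to his results, and to correct one of them.

\subsection{Main results}

Following \cite{tao}, we say that a $k$-variety $X$ \emph{satisfies} (C) if $X_{\ol{k}}$ is a nonempty open subscheme of a smooth, proper, connected $\ol{k}$-variety. Such an $X$ is smooth and geometrically integral. We prove the following.
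\begin{enumerate}
\item[\textbf{(1)}] For every smooth $k$-scheme $X$, pullback identifies flat quasicoherent sheaves on $\Ran(X)_\dr$ with those on $\Ran(X)$. (Theorem~\ref{thm-dr})
\item[\textbf{(2)}] Let $X$ satisfy (C), and let $S$ be a locally Noetherian $k$-scheme. Then $\Pic(S) \to \Pic(S \times \Ran(X))$ is an equivalence if $\on{char} k = 0$, or if $S$ is reduced, or if $\Gamma(X, \oh) = k$. If $\on{char} k > 0$ and $\Gamma(X, \oh) \neq k$, it is not an equivalence for $S = \Spec k[\epsilon]/(\epsilon^2)$. (Theorem~\ref{thm-pic})
\item[\textbf{(3)}] The limit of a polynomial or excisive functor on pointed finite sets, taken over nonempty finite sets and surjections, is its value on $\{*\}$. (Theorem~\ref{thm-van} and Corollary~\ref{cor-exc})
\end{enumerate}

In \cite{tao}, the equivalence in \textbf{(2)} is asserted for all $k$, all $X$ satisfying (C), and all locally Noetherian $S$. \emph{We do not prove it in that generality, because it is false}, already for the affine line in characteristic $p$. For each $X$ satisfying (C), point \textbf{(2)} either proves the assertion for all $S$ or refutes it. Points \textbf{(1)} and \textbf{(3)} have the full strength of their counterparts in \cite{tao}.

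\subsubsection{Discussion of \textbf{(1)}}

The canonical connection on a unital factorization algebra is due to Beilinson and Drinfeld \cite[3.4.7]{bd}. From Tao's extension to all flat sheaves \cite[\S4]{tao} we keep two ideas: flat sheaves on an infinitesimal Ran space are trivial, and this can be exploited through the maps $\Ran(X^I) \to \Ran(X)$. We prove the triviality by computing global sections, which works over any affine base. The theorem then follows because a retract of an equivalence is an equivalence. There is no need for coordinates, for partially labeled Ran spaces, or for constructing an action of the infinitesimal groupoid.

\subsubsection{Discussion of \textbf{(2)}}

Over a field, we follow \cite[\S5]{tao} in combining \textbf{(3)} with the Theorem of the Cube. The passage to a general base in \cite[\S6]{tao} uses Noetherian induction, punctured completions, Beauville--Laszlo gluing, and a reduction to affine $X$. We replace these by one observation. Tao's argument that a function is determined by its value at a basepoint applies equally to sections of a line bundle \emph{with coefficients in any module} (Lemma~\ref{lem-inj}). Taking the module to be $B'/B$, we can descend a trivialization along an injection of rings $B \subset B'$. This settles the case of a reduced base.

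Nilpotents in the base are governed by $H^1(\Ran(X), \oh)$. In \cite[6.3.2]{tao} this group is said to vanish by the K\"unneth argument of \cite[\S6]{g}. That argument needs a K\"unneth formula for $\Ran(X) \times \Ran(X)$, which does not follow from the formula for $X^I \times X^J$, since tensor products need not commute with limits. We prove the vanishing when $\Gamma(X, \oh) = k$, and in characteristic zero we deduce it from \textbf{(1)}. In all other cases, an Artin--Schreier construction gives a nonzero class. Tao's theorem is applied in \cite{tz}; we have not examined whether the excluded case is needed there.

\subsubsection{Discussion of \textbf{(3)}}

As in the contractibility theorems of \cite[3.4.1]{bd} and \cite[\S6]{g}, the mechanism is the identity $A \cup A = A$. To see how we use it, let $F$ be a function of finite subsets whose third difference, based at a point $x_0$, vanishes. Then
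\[
F(A \cup A \cup A) - 3F(A \cup A \cup x_0) + 3F(A \cup x_0 \cup x_0) - F(x_0) = 0.
\]
The middle terms cancel, so $F(A) = F(x_0)$. The same cancellation occurs for every difference of odd order, and in every cohomological degree.

The use of polynomial functors here comes from \cite{tao}, where it is credited to a suggestion of Y.~Zhao. The auxiliary functor $H$ and the maps $\rho_N$ in our proof are also taken from \cite[\S2.3]{tao}. The difference operators are the cross-effect projectors of Eilenberg and Mac Lane \cite{em}. What we add is the cancellation. It replaces the classification of functors by their homogeneous pieces and the inductions on degree and on truncations in \cite[\S2]{tao}. It also removes the $t$-structure hypotheses from the stable version of \textbf{(3)}.

\subsection{Overview of the paper}

Section~\ref{sec-poly} proves \textbf{(3)}. Section~\ref{sec-ran} fixes definitions, and Section~\ref{sec-conn} proves \textbf{(1)}. Section~\ref{sec-field} treats line bundles and additive torsors over a field, and Section~\ref{sec-rel} proves \textbf{(2)}.

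No result of \cite{tao} is assumed. Beyond foundational material, the inputs are Krull's intersection theorem and three classical facts stated in Section~\ref{sec-field}: the Theorem of the Cube, Rosenlicht's lemma on units, and the K\"unneth formula for varieties.

\subsection{Notations}

Let $\fset_*$ be the category of pointed finite sets, and let $\Sur$ be the category of nonempty finite sets and surjections. Put $I_+ := \{*\} \sqcup I$ and $[n] := \{1, \ldots, n\}$. For a functor $G$ on $\fset_*$ we abbreviate $G(I_+)$ to $G(I)$, so that $G(\emptyset)$ is its value on $\{*\}$.

The symbols $\lim_I$ and $\colim_I$ always refer to $\Sur$ and its opposite. For diagrams of abelian groups, $\lim^j_I$ is the $j$-th derived functor of the limit. It is computed by the usual cochain complex of the indexing category \cite[XI.6]{bk}.

A surjection $\xi : I \sra J$ gives a diagonal map $\Delta_\xi : X^J \to X^I$. If $X$ has a basepoint, then $X^I$ is the scheme of pointed maps $I_+ \to X$, so it is contravariant in $I_+ \in \fset_*$. We write $\Pic$ for the Picard groupoid and $\on{Pic}$ for the Picard group.

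\section{Polynomial functors on finite pointed sets} \label{sec-poly}

\subsection{Cross-effects}

For a finite set $I$ and $i \in [n]$, let $e_i$ be the endomorphism of $([n] \times I)_+$ that sends $\{i\} \times I$ to $*$ and fixes everything else. The $e_i$ are commuting idempotents. If $X$ is pointed and $Y = X^I$, then $e_i$ acts on $X^{[n] \times I} = Y^n$ by replacing the $i$-th coordinate with the basepoint.

\begin{defn}
A functor $G : \fset_* \to \Ab$ is \emph{polynomial} if there is an odd $n \ge 1$ such that, for every $I$, the operator
\[
\delta_n := \prod_{i=1}^n \big(1 - G(e_i)\big)
\]
is zero on $G([n] \times I)$.
\end{defn}

\begin{lem} \label{lem-jets}
Let $B$ be a ring, $M$ a $B$-module, and $Y$ a $B$-scheme with a section. Let $\mf{m}_I$ be the ideal of the induced section of $Y^I$, the power being taken over $B$. Then, for each $d \ge 1$, the functor $I_+ \mapsto M \otimes_B \mf{m}_I^d / \mf{m}_I^{d+1}$ is polynomial and vanishes at $I = \emptyset$.
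\end{lem}
\begin{proof}
The functor depends only on the $d$-th infinitesimal neighborhood of the section, so we may assume that $Y$ is affine. On $\oh(Y^{[n] \times I}) = (B \oplus \mf{m}_I)^{\otimes n}$, the operator $\delta_n$ is the projection onto $\mf{m}_I^{\otimes n}$. This summand lies in $\mf{m}_{[n] \times I}^n$, so any odd $n > d$ works. Finally, $\mf{m}_\emptyset = 0$.
\end{proof}

\subsection{The vanishing theorem}

\begin{thm} \label{thm-van}
If $G : \fset_* \to \Ab$ is polynomial, then $\lim_I G(I) \to G(\emptyset)$ is an isomorphism and $\lim^j_I G(I) = 0$ for $j > 0$.
\end{thm}
\begin{proof}
Fix $j \ge 0$, and define a functor of $N_+ \in \fset_*$ by
\[
H(N) := \textstyle\lim^j_I G(N \times I).
\]
Since $\Sur$ has a terminal object, its nerve is contractible. Hence $H(\emptyset)$ is $G(\emptyset)$ for $j = 0$ and is zero for $j > 0$. We must therefore show that $H([1]) \to H(\emptyset)$ is an isomorphism. As $\{*\}$ is a retract of $[1]_+$, it suffices to show that $H(z) = \id$, where $z : [1]_+ \to [1]_+$ is the constant map.

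For nonempty $N$, restriction along the endofunctor $I \mapsto N \times I$ of $\Sur$ gives a map $\rho_N : H([1]) \to H(N)$, with $\rho_{[1]} = \id$. A surjection $u : N \sra N'$ is a natural transformation between two such endofunctors, so
\begin{equation} \label{eq-rho}
H(u) \circ \rho_N = \rho_{N'}.
\end{equation}
Indeed, for $j = 0$ this is the compatibility that defines an element of the limit. It follows for all $j$ because both sides are morphisms of $\delta$-functors in $G|_{\Sur}$, and $\lim^\bullet$ is universal.

Choose an odd $n$ with $\delta_n = 0$. By additivity, $\prod_i (1 - H(e_i))$ is zero on $H([n])$. For $D \subset [n]$, let $\phi_D : [n]_+ \to [1]_+$ send $D$ to $*$ and $[n] \smallsetminus D$ to $1$. Since $\phi_D = \phi_\emptyset \circ \prod_{i \in D} e_i$, we obtain
\begin{equation} \label{eq-sum}
\sum_{D \subset [n]} (-1)^{|D|}\, H(\phi_D) \circ \rho_{[n]} = 0.
\end{equation}
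By \eqref{eq-rho}, the term $D = \emptyset$ is $\id$. The term $D = [n]$ is $-H(z)$, because $\phi_{[n]} = z \circ \phi_\emptyset$. For any other $D$, the map $\phi_D$ is a surjection $[n] \sra [2]$ followed by the map $\psi : [2]_+ \to [1]_+$ with $\psi(1) = 1$ and $\psi(2) = *$. So $H(\phi_D) \circ \rho_{[n]} = H(\psi) \circ \rho_{[2]}$ does not depend on $D$. Since $n$ is odd, each of these terms cancels the term of the complementary subset. Thus \eqref{eq-sum} reads $\id - H(z) = 0$.
\end{proof}

\subsection{Groupoids and excisive functors}

\begin{cor} \label{cor-grpd}
Let $\mathbf{P}$ be a functor from $\fset_*$ to Picard groupoids. Assume that $\pi_0 \mathbf{P}$ and $\pi_1 \mathbf{P}$ are polynomial and that $\pi_0 \mathbf{P}(\emptyset) = 0$. Then every object of $\lim_I \mathbf{P}(I)$ is trivial.
\end{cor}
\begin{proof}
The classes of the components of an object form an element of $\lim_I \pi_0 \mathbf{P}(I) = 0$. Choose a trivialization of each component. The transition isomorphisms become a $1$-cocycle on $\Sur$ with values in $\pi_1 \mathbf{P}$. Since $\lim^1_I \pi_1 \mathbf{P}(I) = 0$, the trivializations can be adjusted to be compatible.
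\end{proof}

The next corollary is not used later. It recovers \textbf{(3)} in the forms given in \cite[\S\S2.2--2.3]{tao}. Call a functor $G$ on $\fset_*$ \emph{$d$-excisive} if, for all finite sets $I_1, \ldots, I_n$ with $n > d$, the cube of collapse maps $D \mapsto G(\bigsqcup_{i \notin D} I_i)$, indexed by $D \subset [n]$, is a limit diagram.

\begin{cor} \label{cor-exc}
Let $\mc{C}$ be a complete abelian category or a complete stable $(\infty,1)$-category. If $G : \fset_* \to \mc{C}$ is $d$-excisive, then $\lim_I G(I) \to G(\emptyset)$ is an isomorphism.
\end{cor}
\begin{proof}
Put $H(N) := \lim_I G(N \times I)$ and work in the homotopy category of $\mc{C}$, which is additive. We still have $H(\emptyset) = G(\emptyset)$, and \eqref{eq-rho} holds by the functoriality of limits. So the proof of Theorem~\ref{thm-van} applies once we know that $\delta := \prod_i (1 - H(e_i))$ is zero on $H([n])$ for some odd $n$.

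Take an odd $n > d$. The cube $D \mapsto H([n] \smallsetminus D)$ is a limit of limit diagrams, so its total fiber (in the abelian case, its total kernel) is zero. Compute this fiber one direction at a time. Inclusions of subsets provide compatible sections, so each step takes the fiber of a split epimorphism. It follows that a map to $H([n])$ is zero as soon as its composites to all the $H([n] \smallsetminus \{i\})$ are zero. The map $\delta$ has this property, since the $i$-th collapse kills $1 - H(e_i)$.
\end{proof}

\section{Interlude: Ran spaces and their sheaves} \label{sec-ran}

\subsection{Ran spaces} \label{ssec-ran}

A \emph{prestack} is a presheaf of $\infty$-groupoids on affine $k$-schemes of finite type. For a prestack $Z$, put $Z_\dr(T) := Z(T_{\mathrm{red}})$.

For a set $E$, the homotopy colimit $\colim_I E^I$ is the set of nonempty finite subsets of $E$ \cite[Prop.~8.3.1]{bar}. Indeed, the category of maps $I \to E$, with surjections over $E$ as morphisms, decomposes according to the image, and each piece has a terminal object. Hence
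\[
\Ran(X) = \colim_I X^I, \qquad \Ran(X)_\dr = \colim_I X^I_\dr.
\]

For a map $Y \to Z$ of set-valued prestacks, let $\Ran(Y/Z)(T)$ be the set of nonempty finite subsets of $Y(T)$ that lie in one fiber of $Y(T) \to Z(T)$. Then $\Ran(Y/Z)$ is the colimit of the fiber powers of $Y$ over $Z$. It maps to $Z$, and its formation commutes with base change in $Z$.

\subsection{Sheaves} \label{ssec-sheaves}

For affine $T$, let $\Flat(T)$ be the ordinary category of flat $\oh(T)$-modules. For a prestack $Z$, put $\Flat(Z) := \lim_{T \to Z} \Flat(T)$. As in \cite{gr}, a $\mc{D}$-module structure means a descent to $Z_\dr$.

The functor $\Flat$ takes colimits of prestacks to limits of categories. For any map $Z' \to Z$ we have $Z' = \colim_{T \to Z} Z' \times_Z T$. Therefore $\Flat(Z) \to \Flat(Z')$ is an equivalence provided that $\Flat(T) \to \Flat(Z' \times_Z T)$ is an equivalence for every affine $T \to Z$.

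For any $k$-scheme $S$, functions and line bundles on $S \times \Ran(X)$ are defined by $\lim_I \Gamma(S \times X^I, \oh)$ and $\lim_I \Pic(S \times X^I)$.

\section{The canonical connection} \label{sec-conn}

\begin{thm} \label{thm-dr}
Let $X$ be a smooth $k$-scheme, and let $\pi : \Ran(X) \to \Ran(X)_\dr$ be the natural map. Then $\pi^* : \Flat(\Ran(X)_\dr) \to \Flat(\Ran(X))$ is an equivalence.
\end{thm}

\subsection{Formal Ran spaces}

\begin{prop} \label{prop-formal}
If $Y$ is a smooth $k$-scheme, then the pullback functor $\Flat(Y_\dr) \to \Flat(\Ran(Y/Y_\dr))$ is an equivalence.
\end{prop}
\begin{proof}
By~\ref{ssec-sheaves}, we may base change along a map $T = \Spec B \to Y_\dr$. Since $Y$ is smooth, this map lifts to $y : T \to Y$. Then $Y \times_{Y_\dr} T$ is the formal completion $\wh{Y}$ of $T \times Y$ along the graph of $y$. We must show that pullback along $q : \Ran(\wh{Y}/T) \to T$ is an equivalence.

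Let $\mf{m}_I$ be the ideal of the section $(y, \ldots, y)$ of $T \times Y^I \to T$, and let $\Spec A_{I,d}$ be the $d$-th infinitesimal neighborhood of this section. Then $\Ran(\wh{Y}/T) = \colim_{I, d} \Spec A_{I,d}$. So a flat sheaf $\mc{F}$ on it is a system of flat $A_{I,d}$-modules $F_{I,d}$, compatible with base change in $I$ and $d$. The functor $\Gamma(\mc{F}) := \lim_{I,d} F_{I,d}$, with values in $B$-modules, satisfies $\on{Hom}(q^*M', \mc{F}) = \on{Hom}_B(M', \Gamma(\mc{F}))$.

The maps $I \sra [1]$ identify all the $F_{I,0}$ with one flat $B$-module $M$. For $d \ge 1$, flatness gives exact sequences
\[
0 \to M \otimes_B \mf{m}_I^d / \mf{m}_I^{d+1} \to F_{I,d} \to F_{I,d-1} \to 0,
\]
natural in $I \in \Sur$. By Lemma~\ref{lem-jets} and Theorem~\ref{thm-van}, both $\lim_I$ and $\lim^1_I$ of the left term vanish. Hence $\lim_I F_{I,d} \to \lim_I F_{I,d-1}$ is bijective, and so is the restriction map $\Gamma(\mc{F}) \to M$. In particular $\Gamma(\mc{F})$ is flat, so $\Gamma$ is right adjoint to $q^*$ on flat sheaves.

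The unit $M \to \Gamma(q^*M)$ is a section of the restriction map, so it is an isomorphism. The counit $A_{I,d} \otimes_B \Gamma(\mc{F}) \to F_{I,d}$ is a map of flat modules that is an isomorphism modulo a nilpotent ideal, so it is an isomorphism too.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-dr}}

Put $Z := \colim_I \Ran(X^I / X^I_\dr)$. There are maps
\[
\Ran(X) \xrightarrow{\ s\ } Z \xrightarrow{\ u\ } \Ran(X) \xrightarrow{\ \pi\ } \Ran(X)_\dr.
\]
Here $s$ is the colimit of the maps sending an $I$-tuple $x$ to the singleton $\{x\}$, and $u$ sends a finite set of $I$-tuples to the set of all their entries. Then $u s = \id$, and $\pi u$ is the colimit of the projections $\Ran(X^I / X^I_\dr) \to X^I_\dr$. These identities can be checked for one $I$ at a time, because the targets are set-valued.

By Proposition~\ref{prop-formal} for $Y = X^I$, the functor $u^* \pi^*$ is a limit of equivalences, hence an equivalence. Since $s^* u^* \simeq \id$, the functor $u^*$ is faithful, and therefore $\pi^*$ is fully faithful. Given $\mc{F} \in \Flat(\Ran(X))$, write $u^* \mc{F} \simeq u^* \pi^* \mc{G}$. Applying $s^*$ gives $\mc{F} \simeq \pi^* \mc{G}$. \qed

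\section{Triviality of torsors over a field} \label{sec-field}

In this section $X$ satisfies (C) and has a basepoint $x_0 \in X(k)$. We apply Corollary~\ref{cor-grpd} three times, always with $n = 3$. For $Y = X^I$, a class on $Y^3$ that is pulled back from one factor is fixed by $e_i^*$ for the other two indices $i$. Such a class is therefore killed by $\delta_3$.

\subsection{Line bundles}

We use two facts about integral varieties over an algebraically closed field.
\begin{itemize}
\item \emph{The Theorem of the Cube} \cite[\S6]{mum}. A line bundle on a product of three pointed proper varieties is trivial if it is trivial on each of the three faces where one coordinate is the basepoint.
\item \emph{Rosenlicht's lemma} \cite{ros}. An invertible function on a product of varieties is a product of invertible functions pulled back from the factors.
\end{itemize}

\begin{prop} \label{prop-mult}
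If $K \supset k$ is an algebraically closed field, then every line bundle on $\Spec K \times \Ran(X)$ is trivial.
\end{prop}
\begin{proof}
We check the hypotheses of Corollary~\ref{cor-grpd} for $\mathbf{P}(I) = \Pic(X_K^I)$. Clearly $\pi_0 \mathbf{P}(\emptyset) = 0$. Put $Y = X_K^I$. By Rosenlicht's lemma, $\delta_3$ kills $\Gamma(Y^3, \oh^\times)$.

By (C), $Y$ is open in a smooth proper integral $K$-variety $\ol{Y}$. Restriction to the $i$-th face of $\ol{Y}{}^3$ kills the image of $1 - e_i^*$. So the Theorem of the Cube shows that $\delta_3$ kills $\on{Pic}(\ol{Y}{}^3)$. The restriction map $\on{Pic}(\ol{Y}{}^3) \to \on{Pic}(Y^3)$ commutes with the $e_i^*$, and it is surjective by smoothness. Hence $\delta_3$ kills $\on{Pic}(Y^3)$.
\end{proof}

\subsection{Additive torsors}

Let $\mathsf{H}^\bullet(Y)$ denote either $H^\bullet(Y, \oh)$ or the algebraic de Rham cohomology of a smooth $k$-variety $Y$. In both cases the \emph{K\"unneth formula} says that $\mathsf{H}^\bullet(Y \times Y') = \mathsf{H}^\bullet(Y) \otimes_k \mathsf{H}^\bullet(Y')$; see \cite{stacks}. If $\mathsf{H}^0(X) = k$, it follows that $\mathsf{H}^0(X^I) = k$ and that $\mathsf{H}^1(X^I)$ is spanned by classes pulled back from the factors. In that case, for any vector space $V$, the functors $I_+ \mapsto V \otimes_k \mathsf{H}^j(X^I)$ are polynomial for $j = 0, 1$.

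\begin{prop} \label{prop-add}
Assume that $\Gamma(X, \oh) = k$ or that $\on{char} k = 0$. For any $k$-vector space $V$, every extension
\[
0 \to V \otimes_k \oh \to \mc{E} \to \oh \to 0
\]
on $\Ran(X)$ splits. (By an extension on $\Ran(X)$ we mean a compatible system of extensions of quasicoherent sheaves on the $X^I$.)
\end{prop}
\begin{proof}
Suppose that $\Gamma(X, \oh) = k$. Let $\mathbf{P}(I)$ be the Picard groupoid of extensions of $\oh$ by $V \otimes_k \oh$ on $X^I$. Cohomology on a variety commutes with direct sums, so
\begin{equation} \label{eq-pi}
\pi_1 \mathbf{P}(I) = V \otimes_k \mathsf{H}^0(X^I), \qquad \pi_0 \mathbf{P}(I) = V \otimes_k \mathsf{H}^1(X^I),
\end{equation}
where $\mathsf{H}$ is the cohomology of $\oh$. Corollary~\ref{cor-grpd} gives the splitting.

Suppose that $\on{char} k = 0$. All three sheaves in the extension are flat. By Theorem~\ref{thm-dr}, the sheaf $\mc{E}$ and both maps descend to $\Ran(X)_\dr$. Thus we have a compatible system of extensions of modules with integrable connection on the $X^I$, in which the outer terms carry the trivial connection. Let $\mathbf{P}(I)$ now be the Picard groupoid of such extensions. Then \eqref{eq-pi} holds with $\mathsf{H}$ the de Rham cohomology. Moreover $\mathsf{H}^0(X) = k$, because $X$ is geometrically connected and $\on{char} k = 0$. Corollary~\ref{cor-grpd} again gives the splitting.
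\end{proof}

\section{Line bundles over a general base} \label{sec-rel}

\begin{thm} \label{thm-pic}
Let $X$ satisfy \textup{(C)}, and let $S$ be a locally Noetherian $k$-scheme.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The map $\Gamma(S, \oh) \to \Gamma(S \times \Ran(X), \oh)$ is bijective. Consequently the pullback functor $\Pic(S) \to \Pic(S \times \Ran(X))$ is fully faithful.
\item This functor is an equivalence if $S$ is reduced, or if $\on{char} k = 0$, or if $\Gamma(X, \oh) = k$.
\item If $\on{char} k > 0$ and $\Gamma(X, \oh) \neq k$, then this functor is not essentially surjective for $S = \Spec k[\epsilon]/(\epsilon^2)$.
\end{enumerate}
\end{thm}

\subsection{Choosing a basepoint} \label{ssec-base}

Functions and line bundles on each $S \times X^I$ satisfy \'etale descent, so (i) and (ii) are \'etale local on $S$. Being smooth, $X$ has a point over a finite separable extension $k'/k$. It suffices to treat affine schemes \'etale over $S_{k'}$, and for these we may replace $(k, X)$ by $(k', X_{k'})$. All the hypotheses are preserved. So, through the end of~\ref{ssec-nilp}, we assume that $S = \Spec B$ with $B$ Noetherian and that $X$ has a basepoint $x_0 \in X(k)$.

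Let $\mc{L} = (\mc{L}_I)$ be a line bundle on $S \times \Ran(X)$. The maps $I \sra [1]$ identify the restrictions of the $\mc{L}_I$ to $S \times \{x_0^I\}$ with one line bundle on $S$. We call $\mc{L}$ \emph{rigidified} if that line bundle is given a trivialization. Any $\mc{L}$ becomes rigidified after twisting by a line bundle from $S$. For (ii), it is therefore enough to prove (i) and to show that every rigidified $\mc{L}$ is trivial.

\subsection{Sections are determined at the basepoint}

For rigidified $\mc{L}$ and any $B$-module $M$, put
\[
\Gamma_{\mc{L}}(M) := \lim_I \Gamma(S \times X^I, \mc{L}_I \otimes_B M).
\]
This functor of $M$ is left exact, since each $\mc{L}_I$ is flat over $B$. Restriction to the basepoint gives a natural map $\on{ev} : \Gamma_{\mc{L}}(M) \to M$.

\begin{lem} \label{lem-inj}
The map $\on{ev} : \Gamma_{\mc{L}}(M) \to M$ is injective for every $B$-module $M$.
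\end{lem}
\begin{proof}
Let $(s_I)$ be in the kernel, and let $\mf{m}_I$ be the ideal of $x_0^I \in X^I$. Let $d \ge 1$, and suppose that every $s_I$ vanishes modulo $\mf{m}_I^d$. Then the reductions modulo $\mf{m}_I^{d+1}$ form an element of $\lim_I (M \otimes_k \mf{m}_I^d / \mf{m}_I^{d+1})$. This group is zero by Lemma~\ref{lem-jets} and Theorem~\ref{thm-van}. By induction, $s_I$ vanishes modulo every power of $\mf{m}_I$.

For an affine open $U \subset X^I$, the bundle $\mc{L}_I|_{S \times U}$ is a direct summand of a finite free sheaf. After choosing a $k$-basis of $M$, we can therefore regard $s_I|_{S \times U}$ as a family of elements of the Noetherian domain $\oh(U)$, compatibly with restriction to subschemes of $U$. If $U$ contains $x_0^I$, these elements are zero by Krull's intersection theorem. Any other nonempty affine open $U'$ meets $U$, so the corresponding elements of $\oh(U')$ vanish on a dense open subset and are zero as well.
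\end{proof}

For $\mc{L} = \oh$ and $M = B$, the injective map $\on{ev}$ is left inverse to pullback of functions. This proves the first sentence of (i). The second follows because line bundles on $S$ are locally trivial.

\subsection{Reduced bases} \label{ssec-red}

Suppose that $B$ is reduced. Since it is Noetherian, it embeds in a finite product $B'$ of algebraically closed fields. By Proposition~\ref{prop-mult}, there is a section $s \in \Gamma_{\mc{L}}(B')$ with $\on{ev}(s) = 1$. Its image in $\Gamma_{\mc{L}}(B'/B)$ evaluates to zero, so that image is zero by Lemma~\ref{lem-inj}. By left exactness, $s \in \Gamma_{\mc{L}}(B)$.

In the same way, $\mc{L}^{-1}$ has a section $s'$ with $\on{ev}(s') = 1$. By (i) we have $s s' = 1$. Hence $s$ trivializes $\mc{L}$.

\subsection{Nilpotent thickenings} \label{ssec-nilp}

Suppose that $\on{char} k = 0$ or that $\Gamma(X, \oh) = k$. By~\ref{ssec-red}, $\mc{L}$ is trivial modulo the nilradical of $B$, which is nilpotent. By induction, it suffices to lift a trivialization $\ol{s}$ of $\mc{L}/\mf{n}\mc{L}$ to $\mc{L}$ when $\mf{n} \subset B$ is an ideal with $\mf{n}^2 = 0$.

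The trivialization $\ol{s}$ identifies $\mf{n}\mc{L}_I$ with $\mf{n} \otimes_k \oh_{X^I}$. Pushing forward along the affine map $q : S \times X^I \to X^I$ gives an exact sequence
\[
0 \to \mf{n} \otimes_k \oh_{X^I} \to q_* \mc{L}_I \to q_*(\mc{L}_I / \mf{n}\mc{L}_I) \to 0.
\]
Pull it back along the map $\oh_{X^I} \to q_*(\mc{L}_I / \mf{n}\mc{L}_I)$ given by $\ol{s}_I$. We get an extension of $\oh_{X^I}$ by $\mf{n} \otimes_k \oh_{X^I}$ whose splittings are the lifts of $\ol{s}_I$. These extensions are compatible with the maps $\Delta_\xi$, so Proposition~\ref{prop-add} provides compatible lifts. The lifts vanish nowhere, because $\mf{n}$ is nilpotent. This completes the proof of (ii).

\subsection{A counterexample in characteristic $p$}

We now prove (iii). Let $p = \on{char} k$ and $S = \Spec k[\epsilon]/(\epsilon^2)$. Since $\on{Pic}(S) = 0$, it suffices to construct a nontrivial line bundle on $S \times \Ran(X)$.

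\subsubsection{A function with a minimal pole}

Since $X$ is geometrically integral, any $t \in \Gamma(X, \oh) \smallsetminus k$ is transcendental over $k$. Complete $t$ to a transcendence basis of $k(X)$, and extend the valuation $-\deg_t$ from the resulting rational function field to its finite extension $k(X)$. This gives a discrete valuation, trivial on $k$, at which some regular function has a pole. Fix $f \in \Gamma(X, \oh)$ whose pole has the least possible order $m > 0$. (For $X = \mathbb{A}^1$, take $f$ to be the coordinate, with its pole at infinity.)

\subsubsection{The line bundle}

Let $f_i$ be the pullback of $f$ from the $i$-th factor of $X^I$, and put
\[
c_I := 1 - \prod_{v \in \mathbb{F}_p^I} \Big( 1 - \sum_{i \in I} v_i f_i \Big) \ \in\ \Gamma(X^I, \oh).
\]
This product over all $\mathbb{F}_p$-linear forms is the one that defines Dickson's invariants \cite{dic}. We have $c_{[1]} = f^{p-1}$.

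Let $\xi : I \sra J$, and put $r = |I| - |J|$. Summation over the fibers of $\xi$ is a linear surjection $\mathbb{F}_p^I \to \mathbb{F}_p^J$ whose fibers have $p^r$ elements. Hence $\Delta_\xi^* c_I = c_J^{p^r}$. Define
\[
g_\xi := \sum_{0 \le j < r} c_J^{p^j} \ \in\ \Gamma(X^J, \oh).
\]
For composable surjections $\xi$ and $\eta$, the formula for $\Delta^* c$ gives
\begin{equation} \label{eq-g}
g_{\eta\xi} = g_\eta + \Delta_\eta^* g_\xi, \qquad\qquad g_\xi - g_\xi^p = c_J - \Delta_\xi^* c_I.
\end{equation}
By the first identity, we obtain a line bundle $\mc{L}$ on $S \times \Ran(X)$ by taking every $\mc{L}_I$ to be $\oh$ and letting $\Delta_\xi^* \mc{L}_I \to \mc{L}_J$ be multiplication by $1 + \epsilon g_\xi$.

\subsubsection{Nontriviality}

Suppose that $\mc{L}$ has a trivialization, and write its components as $a_I(1 + \epsilon h_I)$ with $a_I \in \Gamma(X^I, \oh^\times)$ and $h_I \in \Gamma(X^I, \oh)$. Compatibility forces $h_J = g_\xi + \Delta_\xi^* h_I$. By the second identity in \eqref{eq-g}, the functions $c_I - h_I + h_I^p$ are then compatible under all the $\Delta_\xi$. By (i), they are equal to a constant $a \in k$. Taking $I = [1]$ and $h = h_{[1]}$, we find
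\[
h - h^p = f^{p-1} - a \qquad \text{in } \Gamma(X, \oh).
\]
The right side has a pole of order $(p-1)m$. So $h$ has a pole, whose order $m'$ satisfies $p m' = (p-1) m$. Thus $0 < m' < m$, contradicting the choice of $f$. This proves (iii) and completes the proof of Theorem~\ref{thm-pic}. \qed

\begin{rmk}
For any $N$, the functions $c_I^{p^{N - |I|}}$ with $|I| \le N$ are compatible, and they are nonconstant on $X$. The counterexample is built from the fact that such partial families exist for every $N$, although none extends to all of $\Ran(X)$. Their existence is suggested by Koll\'ar's theorem on quotients by finite equivalence relations in characteristic $p$ \cite{kol}. The case $N = 3$ is discussed in \cite[4.1.4]{tao}, where the case $N = 4$ is left open.
\end{rmk}

\end{document}
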